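# A power saving in the inhomogeneous Littlewood problem for badly approximable numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be an irrational non-Liouville number and let $\gamma,\delta\in\mathbb R$. We find a set of badly approximable $\beta$, of Hausdorff dimension one, on which $n\|n\alpha-\gamma\|\|n\beta-\delta\|\le N^{-c}$ has at least $N^c$ solutions $n\le N$ for all large $N$, with $c=c(\beta)>0$. Chow and Zafeiropoulos obtained $\gg\log\log N$ solutions at the rate $1/\log n$. Our $\beta$ are also badly approximable with respect to the shift $\delta$, which proves their conjecture. The proof uses inhomogeneous Kaufman measures, which we construct for every fixed shift. For arbitrary measures with polynomial Fourier decay, we reach Gallagher's rate when $\delta$ is fixed, and we pass the rate $1/\log n$ uniformly in $\delta$.

## 1. Introduction

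Write $\|x\|$ for the distance from $x$ to $\mathbb Z$, and $e(x)=e^{2\pi ix}$. Put
$$\mathbf{Bad}(\delta)=\{\beta:\inf_{n\ge1}n\|n\beta-\delta\|>0\},\qquad \mathbf{Bad}=\mathbf{Bad}(0),\qquad \mathcal B_\delta=\mathbf{Bad}\cap\mathbf{Bad}(\delta)\cap[0,1].$$
Throughout, $\alpha$ is irrational with convergent denominators $q_k$, the shift $\gamma$ is real, and
$$\Pi(n)=\Pi(n;\beta,\delta)=n\|n\alpha-\gamma\|\,\|n\beta-\delta\|.$$
The number $\alpha$ is *non-Liouville* if there is $\omega\ge1$ with $q_{k+1}\le q_k^\omega$ for all large $k$. The set $\mathcal K=\{\alpha:\sup_k k^{-1}\log q_k<\infty\}$ contains $\mathbf{Bad}$ and is a proper subset of the non-Liouville numbers.

For $0<\tau\le1$, a Borel probability measure $\mu$ on $[0,1]$ is *$\tau$-decaying* if $|\hat\mu(\xi)|\ll(1+|\xi|)^{-\tau}$.

### Previous results

**Fixed shifts.** Extending work of Pollington and Velani [PV] and of Pollington, Velani, Zafeiropoulos and Zorin [PVZZ], Chow and Zafeiropoulos [CZ, Theorem 1.1] proved the following. If $\alpha\in\mathcal K$ and $\gamma,\delta\in\mathbb R$, then there is a set of $\beta\in\mathbf{Bad}$ of Hausdorff dimension one on which
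$$\#\{n\le N:\Pi(n)\le1/\log n\}\gg\log\log N.\tag{1}$$
They conjectured that the same holds with $\mathbf{Bad}(\delta)$ in place of $\mathbf{Bad}$ [CZ, Conjecture 1.2]. (They define $\mathbf{Bad}(\delta)$ by a lower limit, so their set contains ours.) It was conjectured in [PVZZ] that $\mathbf{Bad}(\delta)$ supports analogues of Kaufman's measures [K1]. Chow, Zafeiropoulos and Zorin [CZZ] proved versions of both conjectures for *pairs* $(\beta,\delta)$, leaving the case of a prescribed $\delta$ open.

**Uniformity in $\delta$.** Following [HJK], [CZ], [CT2] and [St], the best result is due to Hauke, Shubin, Stefanescu and Zafeiropoulos [HSSZ]. For $\alpha\in\mathcal K$ they obtain a full-dimensional set of $\beta\in\mathbf{Bad}$ such that, for every $\delta$, we have $\Pi(n)\le C/\log n$ infinitely often.

**Related work.** For Lebesgue almost every $\beta$, Chow and Technau [CT1] proved a fully inhomogeneous fibre version of Gallagher's theorem. This gives no information on the null set $\mathbf{Bad}$. For $\gamma=\delta=0$ and $\alpha\in\mathbf{Bad}$, Adamczewski and Bugeaud [AB] constructed continuum many $\beta\in\mathbf{Bad}$ with a power saving. The homogeneous results [EKL] and [U] bound the exceptional set for the inequality $\Pi(n)<\varepsilon$. They are of a different kind and are not superseded here.

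### New results

Our main theorem replaces both logarithmic quantities in (1) by powers of $N$.

**Theorem 1.** *Let $\alpha$ be non-Liouville. There is $C=C(\alpha)$ with the following property. For all $\gamma,\delta\in\mathbb R$ and $c>0$, the set $\mathcal G_c$ of $\beta\in\mathcal B_\delta$ such that*
$$\#\{n\le N:\Pi(n)\le N^{-c}\}\ge N^c\quad\text{for all large }N$$
*satisfies $\dim_H\mathcal G_c\ge1-Cc$. In particular, $\bigcup_{c>0}\mathcal G_c$ has dimension one, and Conjecture 1.2 of [CZ] is true.*

Section 7 shows that in general the codimension of $\mathcal G_c$ has exact order $c$, and that the conclusion fails for every Liouville $\alpha$. The proof of Theorem 1 uses the following result, which settles the conjecture from [PVZZ].

**Theorem 2.** *For every $\delta\in\mathbb R$ and $0<s<1$ there is a $\frac1{70}$-decaying measure $\mu$, supported on a compact subset of $\mathcal B_\delta$, such that $\mu(I)\ll|I|^s$ for all intervals $I$.*

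The proof of (1) in [CZ] gives an almost-everywhere statement for decaying measures. We improve that statement too. Below, $h:[1,\infty)\to(0,1]$ is non-increasing, and
$$\mathcal N_h(N)=\#\{n\le N:\Pi(n)\le h(n)\},\qquad \Psi(N)=\sum_{n\le N}\frac{h(n)\log n}{n}.$$

**Theorem 3.** *Let $\alpha$ be non-Liouville, let $\gamma,\delta\in\mathbb R$, and let $\mu$ be $\tau$-decaying. If $\Psi(N)\to\infty$, then for $\mu$-almost every $\beta$,*
$$\mathcal N_h(N)\gg_{\alpha,\tau}\Psi(N)\quad\text{for all large }N.$$

Thus (1) holds almost everywhere with $\log N$ in place of $\log\log N$. It also holds with $1/(\log n)^2$ in place of $1/\log n$.

**Theorem 4.** *Let $\alpha\in\mathcal K$, let $\gamma\in\mathbb R$, and let $\mu$ be $\tau$-decaying.*

*(a) There is $K=K(\alpha,\tau)$ such that, if*
$$\limsup_{N\to\infty}\sum_{N<n\le2^N}\frac{h(n)}n>K,$$
*then for $\mu$-almost every $\beta$ and every $\delta$ we have $\Pi(n)\le h(n)$ infinitely often.*

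*(b) For $\mu$-almost every $\beta$ and all large $N$,*
$$\inf_{\delta\in\mathbb R}\#\{n\le N:\Pi(n)\le1/\log n\}\gg_{\alpha,\tau}\sqrt{\log N}.$$

By Theorem 2 and the mass distribution principle, the conclusions of Theorems 3 and 4 hold on full-dimensional subsets of $\mathbf{Bad}$. For example, take $h(n)=1/(\log n\,\log\log n\,\log\log\log n)$ for large $n$ in (a). We get a full-dimensional set of $\beta\in\mathbf{Bad}$ with
$$\liminf_{n\to\infty}n\log n\,\log\log n\,\|n\alpha-\gamma\|\,\|n\beta-\delta\|=0\quad\text{for every }\delta,$$
which improves on [HSSZ].

The condition in (a) was found in [HSSZ] for a random model, in which $\alpha\in\mathbf{Bad}$ and the points $n\beta$ are replaced by independent uniform points. There, only $h(n)/n$ is assumed monotone, and a converse is proved. We do not prove a converse to (a).

## 2. Proof of Theorem 2

We generate the continued fraction of $\beta$ by a Markov chain whose state is $(q'\delta,q\delta)\in\mathbb T^2$, where $q',q$ are consecutive denominators of $\beta$. We then use Kaufman's $L^2$ method [K1]. The new difficulty is that the law of the tail depends on the state. We overcome it by sorting the initial words into classes with nearly equal states.

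If $\delta\in\mathbb Z$ then $\mathcal B_\delta\supseteq\mathcal B_{1/2}$, so we may assume $\delta\notin\mathbb Z$. Put $\kappa=\min(\|\delta\|,1/100)$. Fix $0<\varepsilon\le10^{-3}$ with $1-2\varepsilon\ge s$, and then a large integer $R$ with $R^\varepsilon\ge10$. Implied constants in this section may depend on $R$ and $\kappa$.

### 2.1. Construction

For a word $w=(a_1,\dots,a_m)$ of positive integers, write
$$M_w=\begin{pmatrix}0&1\\1&a_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&a_m\end{pmatrix}=\begin{pmatrix}p_w'&p_w\\q_w'&q_w\end{pmatrix},\qquad M_w(x)=\frac{p'_wx+p_w}{q'_wx+q_w}=[0;a_1,\dots,a_m+x].$$
Let $\mathcal A$ be the set of words of even length with $R<q_w\le2R$. Each rational in $(0,1)$ has exactly one expansion of even length. So $w\mapsto(p_w,q_w)$ is a bijection from $\mathcal A$ onto the coprime pairs in
$$\mathcal T=\{(p,q)\in\mathbb Z^2:R<q\le2R,\ 1\le p<q\}.$$
Appending two digits at least doubles $q_w$, so no word of $\mathcal A$ is a proper prefix of another. We may therefore identify elements of $\mathcal A^j$ with their concatenations. Since $q_vq_w\le q_{vw}\le2q_vq_w$, we have
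$$R^j\le q_w\le(4R)^j\le R^{(1+\varepsilon)j}\qquad(w\in\mathcal A^j).\tag{2}$$

Let $Z=\{z=(z_1,z_2)\in\mathbb T^2:\|z_2\|\ge\kappa\}$, with the sup metric $d$. For $z\in Z$, summing over $q$ first gives
$$\Big|\sum_{(p,q)\in\mathcal T}e(pz_1+qz_2)\Big|\le R/\kappa,$$
whereas $|\mathcal T|\sim\frac32R^2$. Let $f$ be the proportion of $\mathcal T$ on which $\|pz_1+qz_2\|<2\kappa$. Since $\cos(4\pi\kappa)>0.99$, taking real parts gives $0.99f-(1-f)\le o(1)$ as $R\to\infty$, uniformly in $z$. Hence $f\le0.503$ for large $R$. The proportion of coprime pairs tends to $6/\pi^2>0.607$. So at least $R^2/10$ words $w\in\mathcal A$ satisfy $\|p_wz_1+q_wz_2\|\ge2\kappa$.

Fix a Lipschitz function $\chi:\mathbb T\to[0,1]$ that equals $0$ on $\|x\|\le\kappa$ and $1$ on $\|x\|\ge2\kappa$. For $z\in Z$ and $w\in\mathcal A$ put
$$P_z(w)=\frac{\chi(p_wz_1+q_wz_2)}{\sum_{v\in\mathcal A}\chi(p_vz_1+q_vz_2)}\le10R^{-2}\le R^{-2+\varepsilon}.$$
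If $P_z(w)>0$, then the row vector $zM_w$ lies in $Z$. This defines a Markov chain: at state $z$, choose $w$ with probability $P_z(w)$ and move to $zM_w$.

For $w\in\mathcal A^j$, let $P_z(w)$ be the probability that the chain started at $z$ begins with $w$. Let $\mu_z$ be the law of the continued fraction $[0;w_1w_2\cdots]$. Omitting terms of weight zero, we have
$$\mu_z=\sum_{w\in\mathcal A^j}P_z(w)\,(M_w)_*\mu_{zM_w},\qquad P_z(w)\le R^{-(2-\varepsilon)j}.\tag{3}$$
Set $z_0=(0,\delta)$, $P=P_{z_0}$ and $\mu=\mu_{z_0}$.

### 2.2. Support and dimension

The paths from $z_0$ whose steps all have positive probability give a compact set carrying $\mu$. Let $\beta=[0;w_1w_2\cdots]$ lie in this set. Its partial quotients are at most $2R$, so $\beta\in\mathbf{Bad}$.

The denominators $D_j=q_{w_1\cdots w_j}$, with $D_0=1$, satisfy $\|D_j\delta\|\ge\kappa$ and $D_{j+1}\le4RD_j$. Given $n\ge1$, choose $j$ with $2n/\kappa\le D_j\le8Rn/\kappa$. Then
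$$\kappa\le\|D_j\delta\|\le D_j\|n\beta-\delta\|+n\|D_j\beta\|\le D_j\|n\beta-\delta\|+\kappa/2.$$
Thus $n\|n\beta-\delta\|\ge\kappa^2/(16R)$, and $\beta\in\mathcal B_\delta$.

The intervals $M_w([0,1])$, $w\in\mathcal A^j$, have disjoint interiors. Their lengths lie between $\frac12R^{-(2+2\varepsilon)j}$ and $R^{-2j}$. An interval of length $R^{-(2+2\varepsilon)j}$ therefore meets $O(1)$ of them. Since $(2-\varepsilon)/(2+2\varepsilon)\ge1-2\varepsilon$, (3) gives
$$\mu_z(I)\ll|I|^{1-2\varepsilon}\quad\text{uniformly in }z\in Z.\tag{4}$$

### 2.3. Three estimates

*Dependence on the state.* If $|G|\le1$ and $|G'|\le L$ on $[0,1]$, then for $y,z\in Z$ and $m\ge1$,
$$\Big|\int G\,d\mu_z-\int G\,d\mu_y\Big|\ll R^{(1+\varepsilon)m}d(y,z)+LR^{-2m}.\tag{5}$$
To see this, let $\Delta_m(y,z)=\sum_{w\in\mathcal A^m}|P_z(w)-P_y(w)|$. The definition of $P_z$ gives $\Delta_1(y,z)\ll d(y,z)$. By (2), $d(yM_w,zM_w)\le2R^{(1+\varepsilon)m}d(y,z)$ for $w\in\mathcal A^m$. Summing below over those $w\in\mathcal A^m$ with $P_y(w)P_z(w)>0$, we get
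$$\Delta_{m+1}(y,z)\le\Delta_m(y,z)+\sum_wP_y(w)\Delta_1(yM_w,zM_w)\le\Delta_m(y,z)+O\big(R^{(1+\varepsilon)m}d(y,z)\big).$$
Hence $\Delta_m(y,z)\ll R^{(1+\varepsilon)m}d(y,z)$. As $G$ varies by at most $LR^{-2m}$ on each $M_w([0,1])$, (5) follows.

*Kaufman's inequality.* If $|G|\le1$, $|G'|\le L$, $L\ge1$ and $0<r<1$, then
$$\int|G|\,d\mu_z\ll r+L^{2\varepsilon}r^{-3}\int_0^1|G|^2\,dx.\tag{6}$$
Indeed, divide $[0,1]$ into $\lceil2L/r\rceil$ equal intervals. If $|G|>r$ somewhere on one of them, then $|G|\ge r/2$ throughout it. There are $O(Lr^{-3}\int_0^1|G|^2)$ such intervals, and by (4) each has measure $O(L^{-1+2\varepsilon})$.

*Almost orthogonality.* Let $\xi$ be large and positive. Choose $Q=R^j$ with $\xi\asymp Q^{7/2}$. For $w\in\mathcal A^j$ put $f_w(x)=e(\xi M_w(x))$ and $\ell_w(x)=q_w'x+q_w$. Then $M_w'=\ell_w^{-2}$, so $|f_w'|\ll Q^{3/2}$. We claim that
$$\int_0^1f_w\overline{f_v}\,dx\ll Q^{-0.24}\qquad(v\ne w).\tag{7}$$
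The fraction $q_w'/q_w=[0;a_m,\dots,a_1]$ determines the even-length word $w$. So $\ell_v-\ell_w$ is a nonzero affine function with integer coefficients. It has modulus at least $Q^{-1/4}$ outside an interval of length at most $2Q^{-1/4}$. On the rest of $[0,1]$, the phase $\varphi=\xi(M_w-M_v)$ satisfies
$$|\varphi'|=\xi\,\frac{|\ell_v-\ell_w|(\ell_v+\ell_w)}{\ell_v^2\ell_w^2}\gg Q^{7/2-1/4-3-3\varepsilon}\ge Q^{0.24}.$$
Since $\varphi'$ is a rational function of bounded degree, it has $O(1)$ intervals of monotonicity. The first derivative test now gives (7).

### 2.4. Fourier decay

Partition $Z$ into $O(Q^{7/4})$ cells $C$ of diameter at most $Q^{-7/8}$, and choose $z_C\in C$. Put
$$P_C=\sum_{w\in\mathcal A^j:\,z_0M_w\in C}P(w),\qquad G_C=\frac1{P_C}\sum_{w\in\mathcal A^j:\,z_0M_w\in C}P(w)f_w,$$
discarding cells with $P_C=0$. Apply (3), and then (5) with $R^m\asymp Q^{4/5}$. The error in (5) is $O(Q^{0.8008-0.875}+Q^{-1/10})$, so
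$$\int e(\xi x)\,d\mu(x)=\sum_CP_C\int G_C\,d\mu_{z_C}+O(Q^{-1/20}).$$
By (3) and (7), $\int_0^1|G_C|^2\ll Q^{-2+\varepsilon}/P_C+Q^{-0.24}$. Therefore
$$\sum_CP_C\int_0^1|G_C|^2\ll Q^{7/4-2+\varepsilon}+Q^{-0.24}\ll Q^{-0.24}.$$
Now (6), with $r=Q^{-1/20}$ and $L\asymp Q^{3/2}$, gives
$$|\hat\mu(\xi)|\ll Q^{-1/20}+Q^{0.003+0.15-0.24}\ll Q^{-1/20}\ll\xi^{-1/70}.$$
Negative $\xi$ follow by conjugation. ∎

## 3. Non-resonant subsets of Bohr sets

The argument of [CZ] uses one integer $n$ at each scale. We use a two-parameter family, as in the Bohr set method of [C] and [CT1]. We remove its approximate linear relations by a coprimality condition, a device related to the shift-reduced fractions of [CT1].

Call $(X,U,V)$ *admissible* if $X$ exceeds a sufficiently large absolute constant and $U,V$ are convergent denominators of $\alpha$ with
$$U\ge X^{16},\qquad V\ge X^{16}U.$$
Fix such a triple. Let $P'/V'$ and $P/V$ be consecutive convergents with $V'<V$. Both $|V\alpha-P|$ and $|V'\alpha-P'|$ are at most $1/V$. Choose an integer $0\le b<V$ with $\|bP/V-\gamma\|\le1/V$, so that $\|b\alpha-\gamma\|\le2/V$.

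For $\mathbf y=(y_0,y_1,y_2)\in\mathbb Z^3$ put $\mathcal L(\mathbf y)=y_0b+y_1V+y_2V'$. Then
$$n=\mathcal L(1,u,w)\quad\Longrightarrow\quad\|n\alpha-\gamma\|\le\frac{2+|u|+|w|}V.\tag{8}$$
Call $\mathbf y$ *resonant* if $|\mathbf y|_\infty\le X^8/3$ and $|\mathcal L(\mathbf y)|<UX^{-8}$.

**Lemma 5.** *There is a primitive $\mathbf r=(r_0,r_1,r_2)\in\mathbb Z^3$, with $r_0\ge1$ and $|\mathbf r|_\infty\le X^8$, such that every resonant vector is a multiple of $\mathbf r$.*

*Proof.* We first show that, for integers $u,w$,
$$|u|,|w|\le X^{16}/4\ \text{ and }\ |uV+wV'|<U\quad\Longrightarrow\quad u=w=0.\tag{9}$$
Put $m=uV+wV'$ and $p=uP+wP'$. Then $|m\alpha-p|\le X^{16}/(2V)\le1/(2U)$. The best approximation property of convergents gives $\|m\alpha\|>1/(2U)$ for $0<|m|<U$. So $m=0$, and then $p=0$. Since $VP'-V'P=\pm1$, (9) follows.

By (9), a nonzero resonant vector has $y_0\ne0$. If $\mathbf y,\mathbf y'$ are resonant, then (9) also applies to $y_0\mathbf y'-y_0'\mathbf y$, whose first coordinate is zero. Hence $\mathbf y$ and $\mathbf y'$ are parallel. Take $\mathbf r$ to be the primitive generator of their common line with $r_0>0$. If only $\mathbf 0$ is resonant, take $\mathbf r=(1,0,0)$. ∎

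For $E(\beta)=\sum_dc_de(d\beta)$, write $\|E\|_A=\sum_d|c_d|$. This norm is submultiplicative. If $\mu$ is $\tau$-decaying and all frequencies of $E$ have modulus at least $D$, then
$$\Big|\int E\,d\mu\Big|\ll\|E\|_A\,D^{-\tau}.\tag{10}$$
Call a trigonometric polynomial $E$ a *remainder* for $(X,U,V)$ if $\|E\|_A\le X^9$ and all its frequencies satisfy $UX^{-8}\le|d|\le VX^8$.

**Proposition 6.** *There is an absolute constant $C_0\ge1$ with the following property. For each admissible triple there is a set $S$ of integers in $(V,X^3V]$, all satisfying $n\|n\alpha-\gamma\|\le X^5$, such that for every $\delta\in\mathbb R$ and $\eta\in[1/X,1]$ there is a real trigonometric polynomial $F$ with:*

*(i) $F(\beta)\le\#\{n\in S:\Pi(n;\beta,\delta)\le\eta\}$ for all $\beta$;*

*(ii) $F=m+E$ and $E^2=v+\tilde E$, where $E,\tilde E$ are remainders and $m,v$ are constants satisfying*
$$C_0^{-1}\eta(\log X)^2\le m\le C_0\eta(\log X)^2,\qquad0\le v\le C_0m.$$

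*Proof.* **Step 1: the set $S$.** For powers of two $A,B$ with $X\le A\le B\le X^2$, let
$$\mathcal R(A,B)=\{(u,w)\in\mathbb Z^2:B<w\le2B,\ A<u+wV'/V\le2A\}.$$
There are $\asymp(\log X)^2$ such sets, and they are disjoint. Each consists of $B$ rows of $A$ consecutive points, all with $|u|\le2B$. Call $(u,w)$ *visible* if
$$\gcd(r_0u-r_1,\ r_0w-r_2)=1.$$

We bound the number of other points. As $\mathbf r$ is primitive, a prime $p$ dividing both entries does not divide $r_0$. It therefore confines each of $u,w$ to one residue class modulo $p$. At most one row has $r_0w-r_2=0$. In every other row, $r_0w-r_2$ has $O(\log X)$ prime factors, and each such prime $p$ excludes at most $A/p+1$ points. So the number of non-visible points in $\mathcal R(A,B)$ is at most
$$\sum_{p\le A}\frac Ap\Big(\frac Bp+1\Big)+O(B\log X)\le\frac{AB}2+O(B\log X),$$
using $\sum_pp^{-2}<1/2$. Since $A\ge X$, at least $AB/3$ points are visible.

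Let $S$ consist of the integers $n=\mathcal L(1,u,w)$, where $(u,w)$ is a visible point of some $\mathcal R(A,B)$. Such an $n$ satisfies $AV<n\le3AV$. By (8),
$$n\|n\alpha-\gamma\|\le15AB\le X^5.$$
Also $|S|\le4X^4$.

**Step 2: separation.** Let $n,n'$ come from distinct visible points $(u,w),(u',w')$. We claim that
$$|kn-ln'|\ge UX^{-8}\qquad(0<|k|,|l|\le16X^5).\tag{11}$$
This is clear if $kl<0$. Suppose $kl>0$ and (11) fails. The vector $\mathbf y=k(1,u,w)-l(1,u',w')$ has $|\mathbf y|_\infty\le64X^7$, so it is resonant. By Lemma 5, $r_0y_i=r_iy_0$ for $i=1,2$. That is,
$$k\,(r_0u-r_1,\ r_0w-r_2)=l\,(r_0u'-r_1,\ r_0w'-r_2).$$
Positively proportional primitive vectors are equal, so $(u,w)=(u',w')$, a contradiction. Taking $k=l=1$ in (11) shows that distinct visible points give distinct integers.

**Step 3: the polynomial.** For $n\in S$ arising from $\mathcal R(A,B)$, put $\rho_n=\eta/(15AB)$ and $K_n=\lceil1/\rho_n\rceil\le16X^5$. Selberg's minorant [M, Chapter 1] is a real trigonometric polynomial $f_n$ of degree at most $K_n$ with
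$$f_n(x)\le\mathbf 1_{\|x\|\le\rho_n},\qquad\hat f_n(0)=2\rho_n-\frac1{K_n+1}.$$
Its $L^1$ distance from the indicator is at most $\rho_n$. Hence $\rho_n\le\hat f_n(0)\le2\rho_n$ and $|\hat f_n(k)|\le3\rho_n$ for all $k$. It follows that
$$\sum_{k\ne0}|\hat f_n(k)|\le12,\qquad\sum_{k\ne0}|\hat f_n(k)|^2\le36\rho_n.$$

Let $F(\beta)=\sum_{n\in S}f_n(n\beta-\delta)$. Then (i) holds, and by Step 1 the constant term is $m\asymp\sum_n\rho_n\asymp\eta(\log X)^2$. The polynomial $E=F-m$ has $\|E\|_A\le48X^4$. Its frequencies have modulus between $V$ and $48X^7V$, so it is a remainder.

The frequencies of $E^2=E\overline E$ have the form $kn-ln'$. The terms with $(k,n)=(l,n')$ sum to a constant $v\in[0,36m]$. The other terms form a remainder: use (11) when $n\ne n'$, and $|(k-l)n|\ge V$ when $n=n'$. ∎

### Scales for non-Liouville numbers

Suppose $\alpha$ is non-Liouville, and put $\Omega=1000\,\omega$. For large $Y$, the interval $[Y,Y^\omega]$ contains a convergent denominator. So we can choose convergent denominators
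$$V_0<U_1<V_1<U_2<V_2<\cdots\tag{12}$$
with $V_0$ as large as we please, and with each later term between the $1000$th and the $\Omega$th power of its predecessor. Given $0<\theta\le10^{-3}$, put $X_i=U_i^\theta$. If $V_0$ is large enough, every triple $(X_i,U_i,V_i)$ is admissible.

## 4. Proof of Theorem 1

We take $C=30\Omega^4$ and put $\theta=10\Omega^3c$, so that $Cc=3\Omega\theta$. If $\theta>10^{-3}$ there is nothing to prove. Otherwise fix $s<1$, take $\mu$ from Theorem 2, and put $\tau=1/70$. Use the scales (12), with $V_0$ large in terms of $\mu$ and $\theta$. We reweight $\mu$ by an infinite product, in the spirit of [K2].

**The factors.** For $Y\ge2$ let $\phi_Y(x)=Y\max(0,1-Y\|x\|)$. Then
$$\hat\phi_Y(0)=1,\qquad0\le\hat\phi_Y(k)\le\min(1,Y^2/k^2),\qquad\|\phi_Y\|_A=Y.$$
Let $\mathcal L$ and $\mathbf r$ belong to the $i$th triple. Choose $w\in\{0,1\}$ with $r_0w\ne r_2$, and put $n_i=\mathcal L(1,1,w)$. By (8),
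$$V_i\le n_i\le3V_i,\qquad\|n_i\alpha-\gamma\|\le4/V_i.\tag{13}$$
For $(k,l)\ne(0,0)$, the vector $(k,k+l,kw)$ is not a multiple of $\mathbf r$. If also $|k|,|l|\le X_i^5$, then Lemma 5 gives
$$|kn_i+lV_i|\ge U_iX_i^{-8}\ge U_i^{0.99}.$$
Define
$$g_i(\beta)=\phi_{X_i}(n_i\beta-\delta)\,\phi_{X_i}(V_i\beta),$$
so that $0\le g_i\le X_i^2$. Truncating both Fourier series at $X_i^5$ gives $g_i=1+E_i+E_i^*$. Here $\|E_i\|_A\le X_i^2$, all frequencies of $E_i$ have modulus at least $U_i^{0.99}$, and
$$\sup|E_i^*|\le2X_i\sum_{|k|>X_i^5}X_i^2/k^2\le1/X_i.$$

**Effect of one factor.** For continuous $1$-periodic $f$, put $\|f\|_*=\sum_k|\hat f(k)|(1+|k|)^\tau$. This norm is submultiplicative. Since $1+|d|\le(1+|d+k|)(1+|k|)$, we have
$$\Big|\int f(\beta)e(d\beta)\,d\mu(\beta)\Big|\ll\|f\|_*(1+|d|)^{-\tau}.$$
If $\|f\|_*\le V_{i-1}^3$, it follows that
$$\Big|\int fE_i\,d\mu\Big|\ll V_{i-1}^3U_i^{0.002-0.014}\le V_{i-1}^{-9}.$$
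So for non-negative $f$ with $\|f\|_*\le V_{i-1}^3$,
$$\Big|\int fg_i\,d\mu-\int f\,d\mu\Big|\le\frac1{X_i}\int f\,d\mu+\frac1{V_{i-1}}.\tag{14}$$

**The limit measure.** We have $\|\phi_Y\|_*\ll Y^{1+\tau}$. Hence $\|g_i\|_*\ll X_i^{2+2\tau}V_i^{2\tau}$, and so $\|g_i\|_*\le V_i$. Let $W_0=1$ and $W_i=g_1\cdots g_i$. Then
$$\|W_i\|_*\le V_i^2,\qquad\sup W_i\le X_i^3\qquad(i\ge1).$$
The sums $\sum1/X_i$ and $\sum1/V_{i-1}$ are small when $V_0$ is large. So (14) gives $\frac12\le\int W_i\,d\mu\le2$ for all $i$.

Let $\nu$ be a weak limit point of the measures $W_i\mu$. It is nonzero. Every $\beta\in\operatorname{supp}\nu$ lies in $\mathcal B_\delta$ and satisfies
$$\|n_i\beta-\delta\|\le1/X_i,\qquad\|V_i\beta\|\le1/X_i\qquad(i\ge1).\tag{15}$$

**Dimension.** Let $I$ be an interval with centre $x_0$ and length $\rho<1/V_0$. Choose $i$ with $V_{i-1}<1/\rho\le V_i$. The function $\psi(\beta)=2\rho\,\phi_{1/\rho}(\beta-x_0)$ is at least $1$ on $I$. It satisfies $\|\psi\|_*\le V_i$ and $\int\psi\,d\mu\ll\rho^s$. Since $X_i\le V_{i-1}^{\Omega\theta}\le\rho^{-\Omega\theta}$,
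$$\int\psi W_i\,d\mu\ll\rho^sX_i^3\le\rho^{s-3\Omega\theta}.$$
For $j>i$ we have $\|\psi W_{j-1}\|_*\le V_{j-1}^3$. Iterating (14) gives, uniformly in $j>i$,
$$\int\psi W_j\,d\mu\ll\rho^{s-3\Omega\theta}+\sum_{t\ge i}\frac1{V_t}\ll\rho^{s-3\Omega\theta}.$$
Thus $\nu(I)\ll|I|^{s-3\Omega\theta}$. By the mass distribution principle, $\dim_H\operatorname{supp}\nu\ge s-Cc$.

**Counting.** Let $\beta\in\operatorname{supp}\nu$, and let $n=n_i+uV_i$ with $u$ an integer and $0\le u\le X_i^{1/4}$. Then $n\le V_i^2$, and by (13) and (15),
$$\Pi(n)\le(u+3)V_i\cdot\frac{u+4}{V_i}\cdot\frac{u+1}{X_i}\le X_i^{-1/5}.$$
There are at least $X_i^{1/4}$ such $n$. If $V_i^2\le N<V_{i+1}^2$, then $N\le U_i^{2\Omega^3}$, and so $N^c\le X_i^{1/5}$. Hence $\operatorname{supp}\nu\subseteq\mathcal G_c$. Letting $s\to1$ completes the proof. ∎

## 5. Proof of Theorem 3

Use the scales (12) with $\theta=\tau/1000$, and put $\eta_i=h(V_i^2)$. If $\eta_i\ge1/X_i$, let $F_i=m_i+E_i$ be given by Proposition 6 with $\eta=\eta_i$. Otherwise set $F_i=m_i=E_i=0$. The sets $S_i\subset(V_i,V_i^2]$ are disjoint, so
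$$\mathcal N_h(N)\ge\sum_{i\le I}F_i(\beta)\qquad(N\ge V_I^2).\tag{16}$$
Put $M_I=\sum_{i\le I}m_i$. We have $\log V_{i+1}\ll_{\alpha,\tau}\log X_i$ and $\sum_iX_i^{-1}(\log X_i)^2<\infty$. So for $V_I^2\le N<V_{I+1}^2$,
$$\Psi(N)\le O(1)+\sum_{i\le I}\eta_i\sum_{n\le V_{i+1}^2}\frac{\log n}n\le O(1)+O_{\alpha,\tau}(M_I).\tag{17}$$
In particular, $M_I\to\infty$.

For $i<j$, the frequencies of $E_iE_j$ have modulus at least $U_jX_j^{-8}-V_iX_i^8\ge U_j^{1/2}$, and $\|E_iE_j\|_A\le X_j^{18}$. By (10), $\int E_iE_j\,d\mu\ll U_j^{-\tau/4}$. In the same way, $\int E_j^2\,d\mu\le C_0m_j+O(U_j^{-\tau/4})$. Summing gives
$$\int\Big(\sum_{i\le I}E_i\Big)^2d\mu\le C_0M_I+O(1).$$

Let $I_t$ be the least $I$ with $M_I\ge2^t$. By Chebyshev's inequality, the set on which $\sum_{i\le I_t}F_i<M_{I_t}/2$ has measure $O(2^{-t})$. By Borel–Cantelli and (16), almost every $\beta$ satisfies $\mathcal N_h(V_{I_t}^2)\ge2^{t-1}$ for all large $t$.

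Now let $N$ be large, with $V_I^2\le N<V_{I+1}^2$ and $2^t\le M_I<2^{t+1}$. Then $I\ge I_t$, so $\mathcal N_h(N)\ge2^{t-1}>M_I/4$. The theorem follows from (17). ∎

## 6. Proof of Theorem 4

Put $g(t)=h(e^t)$.

**Lemma 7.** *There is $K_0=K_0(\alpha,\tau)$ with the following property. Let $X$ be large, let $\ell=\log X$, let $\ell^2\le T\le X$, and suppose that*
$$\int_{\ell^2}^T\min(g(t),\ell^{-2})\,dt\ge K_0.\tag{18}$$
*Then, for all $\beta$ outside a set of $\mu$-measure $O(1/X)$, we have $\mathcal N_h(e^T)\ge\ell$ simultaneously for all $\delta$.*

*Proof.* **Scales.** Put $D=2\lceil16\log_2X\rceil$ and $\Lambda=\lceil3/\tau\rceil\ge3$. Since $q_{k+2}\ge2q_k$, we have $q_{k+D}\ge X^{16}q_k$. For $j\ge1$, now put
$$U_j=q_{\Lambda Dj},\qquad V_j=q_{\Lambda Dj+D}.$$
The triples $(X,U_j,V_j)$ are admissible, and
$$U_j\ge X^{16\Lambda j},\qquad U_{j+1}\ge X^{32}V_j,\qquad X^3V_j\le e^{aj\ell}$$
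for some $a=a(\alpha,\tau)$. The last inequality uses $\alpha\in\mathcal K$. The corresponding sets $S_j$ are disjoint.

Put $\eta_j=\frac12\min(g(aj\ell),\ell^{-2})$. The indices $j$ with $aj\ell\le T$ and $\eta_j\ge1/X$ form an initial segment $\{1,\dots,J\}$. On $[aj\ell,a(j+1)\ell)$ the integrand in (18) is at most $2\eta_j$. As $\ell^2\ge a\ell$ and $T\le X$, we obtain
$$K_0\le2a\ell\sum_{j\le J}\eta_j+2.\tag{19}$$

**One shift.** Fix $\delta_0$. For $j\le J$, let $F_j=m_j+E_j$ be given by Proposition 6 with the parameters $\delta_0$ and $\eta_j$. Since $\eta_j\le\ell^{-2}$, we have $m_j\le C_0$. Put $\lambda=1/(2C_0)$ and
$$G_j=\tfrac12+\tfrac12(1-\lambda F_j)^2.$$
Then $G_j\ge\frac12$ everywhere, and $G_j\ge1$ wherever $F_j\le0$. Expanding gives $G_j=c_j+H_j$, where
$$\tfrac12\le c_j=1-\lambda m_j+\tfrac12\lambda^2(m_j^2+v_j)\le1-\tfrac12\lambda m_j$$
and $H_j=(\lambda^2m_j-\lambda)E_j+\frac12\lambda^2\tilde E_j$ is a remainder. Telescoping,
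$$\prod_{j\le J}G_j=\prod_{j\le J}c_j+\sum_{j\le J}G_1\cdots G_{j-1}H_j\,c_{j+1}\cdots c_J.$$
The $j$th summand has $A$-norm at most $X^{10j}$. Its frequencies have modulus at least
$$U_jX^{-8}-X^8\sum_{i<j}V_i\ge\tfrac12U_jX^{-8}\ge X^{8\Lambda j}.$$
By (10), its integral is $O(X^{10j-24j})$. Moreover, (19) gives $\sum_jm_j\ge(K_0-2)\ell/(2aC_0)$. So $\prod_jc_j\le X^{-14}$ if $K_0$ is large enough. Altogether,
$$\int\prod_{j\le J}G_j\,d\mu\ll X^{-14},$$
uniformly in $\delta_0$.

If fewer than $\ell$ of the numbers $F_j(\beta)$ are positive, then $\prod_jG_j(\beta)\ge2^{-\ell}\ge1/X$. By Markov's inequality, this happens on a set of measure $O(X^{-13})$.

**All shifts.** Remove these exceptional sets for $\lceil X^6\rceil$ equally spaced values of $\delta_0$ modulo one. Their union has measure $O(X^{-7})$. Let $\beta$ lie outside it, let $\delta\in\mathbb R$, and choose one of the values $\delta_0$ with $\|\delta-\delta_0\|\le X^{-6}$.

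For at least $\ell$ indices $j\le J$ there is $n\in S_j$ with $\Pi(n;\beta,\delta_0)\le\eta_j$. Each such $n$ satisfies $n\le e^{aj\ell}\le e^T$ and
$$\Pi(n;\beta,\delta)\le\eta_j+X^5X^{-6}\le2\eta_j\le g(aj\ell)\le h(n).\qquad∎$$

*Proof of Theorem 4(a).* Take $K=2K_0$ and put $\mathcal I(X)=\int_{(\log X)^3}^Xg(t)\,dt$. For large $N$,
$$\sum_{N<n\le2^N}\frac{h(n)}n\le\int_{\log N}^Ng(t)\,dt\le\mathcal I\big((\log N)^3\big)+\mathcal I(N).$$
So there are arbitrarily large $X$ with $\mathcal I(X)\ge K_0$.

For such $X$, (18) holds with $T=X$. Indeed, if $g(\ell^3)\le\ell^{-2}$, then the integral in (18) is at least $\mathcal I(X)$. Otherwise the range $[\ell^2,\ell^3]$ alone contributes $\ell-1\ge K_0$. Choose a sequence of such $X$ with $\sum1/X<\infty$, and apply Lemma 7 and Borel–Cantelli. ∎

*Proof of Theorem 4(b).* Take $g(t)=\min(1,1/t)$. For each large integer $\ell$, (18) holds with $X=e^\ell$ and $T=e^{K_0}\ell^2$. By Lemma 7 and Borel–Cantelli, for almost every $\beta$ and all large $\ell$, every $\delta$ has at least $\ell$ solutions $n\le\exp(e^{K_0}\ell^2)$. Take $\ell=\lfloor e^{-K_0/2}\sqrt{\log N}\rfloor$. ∎

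## 7. Sharpness

**Proposition 8.** *In (a) and (b), let $\alpha\in\mathbf{Bad}\cap\mathbf{Bad}(\gamma)$ and $\delta\in\mathbb R$.*

*(a) For Lebesgue almost every $\beta$, we have $\liminf_N\mathcal N_h(N)/(1+\Psi(N))<\infty$. So neither the divergence condition nor the order of the bound in Theorem 3 can be improved in general.*

*(b) For $0<c\le1$, we have $\dim_H\mathcal G_c\le1-c/2$.*

*(c) If $\alpha$ is Liouville, then for almost every $\gamma$ the set $\mathcal G_c$ is empty for all $\delta$ and all $c>0$.*

*Proof.* (a) Modulo one, the points $n\alpha-\gamma$ with $n\le N$ are at distance $\gg1/N$ from each other and from $0$. Hence $\sum_{n\le N}\|n\alpha-\gamma\|^{-1}\ll N\log2N$. By partial summation,
$$\int_0^1\mathcal N_h(N)\,d\beta\le\sum_{n\le N}\frac{2h(n)}{n\|n\alpha-\gamma\|}\ll1+\Psi(N).$$
Now apply Fatou's lemma.

(b) The same estimate gives $\int_0^1\#\{n\le N:\Pi(n)\le2\}\,d\beta\ll(\log N)^2$. Moving $\beta$ by at most $N^{-2}$ changes $\Pi(n)$ by less than $1$ when $n\le N$. So the set of $\beta\in[0,1]$ with $\#\{n\le N:\Pi(n)\le1\}\ge N^c$ meets only $O(N^{2-c}(\log N)^2)$ of the intervals $[iN^{-2},(i+1)N^{-2}]$. Thus $\mathcal G_c$ is a countable union of sets of upper box dimension at most $1-c/2$.

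(c) Take a sequence of indices $k$ along which $\log q_{k+1}/\log q_k\to\infty$. By Weyl's metric equidistribution theorem, almost every $\gamma$ has $\|q_k\gamma\|\ge1/4$ for infinitely many of them. For such $k$ and $n\le N=\lfloor q_{k+1}/8\rfloor$,
$$\tfrac14\le q_k\|n\alpha-\gamma\|+n\|q_k\alpha\|\le q_k\|n\alpha-\gamma\|+\tfrac18.$$
If $\beta\in\mathbf{Bad}(\delta)$, this gives $\Pi(n)\gg1/q_k=N^{-o(1)}$ for all $n\le N$. Hence $\beta\notin\mathcal G_c$. ∎
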